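\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{R}^{n+1}_+}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[A short proof of sharp Hardy-Sobolev inequalities]{A short proof of the sharp Hardy-Sobolev inequalities weighted by the distance to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \ We give a short, self-contained proof of the Hardy-Sobolev inequalities of Wang and Zhu, including the existence of extremal functions and the two explicit cases. In these two cases the sharp constants and all extremal functions come from a single identity, obtained by a triangular change of variables and completing a square.

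\section{\textbf{Introduction}}

\subsection{Background on the Hardy and Sobolev inequalities}
For $p>1$, the one-dimensional Hardy inequality \cite{HLP} reads
\begin{equation}\label{hardy1}
\int_0^\infty \tau^{-p}|h|^p\,d\tau\le\Big(\frac p{p-1}\Big)^p\int_0^\infty|h'|^p\,d\tau,\qquad\forall h\in C_0^\infty(0,\infty).
\end{equation}
It remains true on a bounded Lipschitz domain, with another constant, when $\tau$ is replaced by the distance to the boundary (Ne\v{c}as \cite{Ne}). The Sobolev inequality, whose sharp form is due to Aubin \cite{Au} and Talenti \cite{Ta}, has no weight and a larger exponent. Hardy-Sobolev inequalities form the scale between the two; see Lehrb\"ack and V\"ah\"akangas \cite{LV} for their history.

\subsection{The inequalities with distance weights}
Let $n\ge1$ and $\Hs=\{x=(y,t):y\in\R^n,\ t>0\}$. For a domain $\Omega\subset\R^{n+1}$ put $\delta(x)=\mathrm{dist}(x,\partial\Omega)$. We always assume
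\begin{equation}\label{range}
1<p\le n+1,\qquad \beta\ge0,\qquad (n+1-p)\beta\le p(n+1),
\end{equation}
and we write
\[
q=p+\frac{p\beta}{n+1},\qquad \sigma=p-\frac{n+1-p}{n+1}\beta .
\]
Let $\D^{1,p}_{0,0}(\Hs)$ be the completion of $C_0^\infty(\Hs)$ for the norm $\|\nabla u\|_{L^p}$. Our purpose is to reprove the two main theorems of Wang and Zhu \cite{WZ}.

\begin{theorem}\label{thm1}
For every bounded Lipschitz domain $\Omega\subset\R^{n+1}$ one can find $C=C(n,p,\beta,\Omega)$ with
\begin{equation}\label{main1}
\Big(\int_\Omega\delta^{-\sigma}|u|^q\,dx\Big)^{p/q}\le C\int_\Omega|\nabla u|^p\,dx,\qquad\forall u\in W_0^{1,p}(\Omega).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
The inequality
\begin{equation}\label{main2}
\Big(\int_{\Hs}t^{-\sigma}|u|^q\,dx\Big)^{p/q}\le C^*_{n+1,p,\beta}\int_{\Hs}|\nabla u|^p\,dx,\qquad\forall u\in\D^{1,p}_{0,0}(\Hs),
\end{equation}
holds with a finite positive best constant $C^*_{n+1,p,\beta}$. This constant is attained by a nonzero function when $p=2$, $\beta>0$ and $(n-1)\beta<2(n+1)$. Furthermore:

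\noindent (1) If $p=2$ and $\beta=1$, then
\[
C^*_{n+1,2,1}=\frac1{2(n+1)}\Big(\frac{\Gamma(n+4)}{\pi^{\frac n2}\Gamma(\frac n2+2)}\Big)^{\frac1{n+2}},
\]
and the functions giving equality are exactly
\begin{equation}\label{ex1}
u=\frac{Ct}{\big((A+t)^2+|y-y_0|^2\big)^{\frac{n+1}2}},\qquad C\in\R,\ A>0,\ y_0\in\R^n.
\end{equation}

\noindent (2) If $p=2$ and $\beta=2$, then
\[
C^*_{n+1,2,2}=\frac1{(n+1)(n+3)}\Big(\frac{4\Gamma(n+3)}{\pi^{\frac{n+1}2}\Gamma(\frac{n+3}2)}\Big)^{\frac2{n+3}},
\]
and the functions giving equality are exactly
\begin{equation}\label{ex2}
u=\frac{Ct}{\big(A^2+t^2+|y-y_0|^2\big)^{\frac{n+1}2}},\qquad C\in\R,\ A>0,\ y_0\in\R^n.
\end{equation}
\end{theorem}

\subsection{The sharp constants for $p=2$}
The difficulty lies in (1) and (2). Wang and Zhu pass to $v=u/t$ and quote the classification theorem of Dou, Sun, Wang and Zhu \cite{DSWZ}. That theorem rests on regularity up to the boundary for a degenerate equation, the method of moving spheres, and uniqueness for a singular ODE.

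Other routes are available. If $v$ is viewed as a function of $(y,z)\in\R^n\times\R^3$ with $t=|z|$, then (2) follows from the theorem of Aubin and Talenti. It is also contained in Nguyen's work \cite{Ng}, which uses the Brenier map. In the same variables, (1) becomes the Hardy-Sobolev-Maz'ya inequality with weight $|z|^{-1}$. Mancini, Fabbri and Sandeep \cite{MFS} found its extremals by moving planes, pointwise a priori estimates and a differential identity of Jerison-Lee type from \cite{GV}; see also \cite{AFT,LM}.

We use none of these results. We transport the measure belonging to $\beta=2$ \emph{in both cases}, and pair $\nabla v$ with the transport map shifted by a constant vertical vector. In the integration by parts the shift meets the derivative of the weight $t^2$, and this produces exactly the integral belonging to $\beta=1$. The outcome is identity \eqref{key} below, from which (1) and (2) follow together. No symmetry, ODE analysis, boundary regularity or decay estimate is needed. Neither is Brenier's theorem: the map is defined by one-dimensional integrals, and Hardy's inequality disposes of all boundary terms.

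Several ideas are borrowed. The transport scheme is that of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, adapted to power weights in \cite{Ng}. The triangular map is due to Knothe \cite{Kn} and Rosenblatt \cite{Ro}, and Gromov \cite{MS} used it for the isoperimetric inequality. The shift is Nazaret's device \cite{Na} for the sharp trace inequality, developed by Maggi and Neumayer \cite{MN}; there it produces a boundary integral. In the weighted trace problem of do \'O and Silva \cite{dOS}, the derivative of the weight along the shift appears as a loss. Our contribution is to make this term the quantity being estimated. We have not found such a proof of (1) in the literature. The arguments of Section 2 are standard, and their sources are indicated there. We note that \cite{DSWZ,WZ} also classify all positive finite energy solutions of the Euler-Lagrange equation. That statement is not part of Theorem \ref{thm2} and is not reproved here.

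\medskip
Section 2 contains the proofs of \eqref{main1}, \eqref{main2} and the existence of extremal functions. Section 3 treats (1) and (2). From now on $N=n+1$, $x_N=t$ and $e=(0,\dots,0,1)$. Integrals with no indicated domain are over $\Hs$.

\section{\textbf{The inequalities and the existence of extremal functions}}

In this section $\Omega$ is either a bounded Lipschitz domain or $\Hs$; in the latter case $\delta=t$.

\subsection{Hardy inequality}
We argue along lines, as in Davies \cite[Section 1.5]{Da}.

\begin{lemma}\label{hardy}
For $u\in C_0^\infty(\Omega)$ we have $\int_\Omega\delta^{-p}|u|^p\le C\int_\Omega|\nabla u|^p$.
\end{lemma}

\noindent\textbf{Proof.}
For a unit vector $\omega$ let $d_\omega(x)=\inf\{\tau>0:x-\tau\omega\notin\Omega\}$. Applying \eqref{hardy1} on each component of the intersection of $\Omega$ with a line parallel to $\omega$ gives
\[
\int_\Omega d_\omega^{-p}|u|^p\le\Big(\frac p{p-1}\Big)^p\int_\Omega|\nabla u|^p .
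\]
It therefore suffices to find finitely many directions with $\min_i d_{\omega_i}\le C\delta$. For $\Hs$, take $\omega=e$. For bounded $\Omega$, cover $\partial\Omega$ by finitely many open cylinders, with axes $\omega_i$, in each of which $\Omega$ is the region above an $L$-Lipschitz graph. There is $\delta_0>0$ such that, if $\delta(x)<\delta_0$, then $x$ and a nearest boundary point lie in a common cylinder. In that case $d_{\omega_i}(x)\le(1+L)\delta(x)$. If $\delta(x)\ge\delta_0$, use $d_{\omega_1}(x)\le\mathrm{diam}\,\Omega$. \hfill$\Box$

\medskip
In particular, $\D^{1,p}_{0,0}(\Hs)$ embeds in $W^{1,p}_{loc}(\Hs)$, and the lemma extends to $\D^{1,p}_{0,0}(\Hs)$ and to $W_0^{1,p}(\Omega)$.

\subsection{Summation over cubes}
By Whitney's decomposition \cite[Chapter VI]{St}, $\Omega$ is a union of closed cubes $Q$ with disjoint interiors, whose side lengths satisfy $\ell_Q\le\delta\le5\sqrt N\ell_Q$ on $Q$. For $\Hs$ we take the cubes
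\[
2^j\big(Q_0+(k,0)\big),\qquad j\in\mathbb Z,\ k\in\mathbb Z^n,\qquad Q_0=[0,1]^n\times[1,2].
\]
Summing Sobolev inequalities over such cubes is a familiar technique; see for instance \cite{BD,LV}.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm1} and of \eqref{main2}.}
By \eqref{range} we have $q\ge p$, and $q\le\frac{Np}{N-p}$ if $p<N$. Hence $W^{1,p}(Q_0)$ embeds in $L^q(Q_0)$. Rescale this embedding to $Q$ and note that $\sigma=N-\frac{q(N-p)}p$. For $m_Q(u)=\int_Q\delta^{-\sigma}|u|^q$ we get
\[
m_Q(u)^{p/q}\le C\int_Q\big(|\nabla u|^p+\delta^{-p}|u|^p\big).
\]
Summing and using Lemma \ref{hardy},
\begin{equation}\label{cubes}
\sum_Qm_Q(u)^{p/q}\le C\int_\Omega|\nabla u|^p .
\end{equation}
Since $p/q\le1$, the left side is at least $(\sum_Qm_Q(u))^{p/q}$. This proves both inequalities, the case $p=N$ included. \hfill$\Box$

\subsection{Existence of extremal functions}
From here on $p=2$, $\D=\D^{1,2}_{0,0}(\Hs)$ and $\mu=1/C^*_{n+1,2,\beta}$. An \emph{extremal function} is a nonzero $u\in\D$ giving equality in \eqref{main2}. Both sides of \eqref{main2} are unchanged by
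\begin{equation}\label{sym}
u\mapsto\lambda^{\frac{N-2}2}u(\lambda y+b,\lambda t),\qquad\lambda>0,\ b\in\R^n.
\end{equation}
We follow the method of Lieb \cite{Li} and Lions \cite{Lio}. We use the Brezis-Lieb lemma \cite{BL}: if $u_j\to u$ a.e.\ and $\{u_j\}$ is bounded in $L^q(\nu)$ for a measure $\nu$, then $\|u_j\|^q_{L^q(\nu)}-\|u_j-u\|^q_{L^q(\nu)}\to\|u\|^q_{L^q(\nu)}$.

\begin{proposition}\label{exist}
If $\beta>0$ and $(n-1)\beta<2(n+1)$, then extremal functions exist. Each of them belongs to $C^2(\Hs)$ and has no zero in $\Hs$.
\end{proposition}

\noindent\textbf{Proof.}
The assumption says that $q>2$, and that $q<\frac{2N}{N-2}$ if $N>2$. Take $u_j\in\D$ with $\int t^{-\sigma}|u_j|^q=1$ and $\int|\nabla u_j|^2\to\mu$. By \eqref{cubes},
\[
1=\sum_Qm_Q(u_j)\le C\sup_Qm_Q(u_j)^{1-2/q}.
\]
After applying \eqref{sym} to each $u_j$, we may thus assume $m_{Q_0}(u_j)\ge c>0$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $\D$, strongly in $L^q_{loc}(\Hs)$, and a.e. Then $\theta=\int t^{-\sigma}|u|^q$ lies in $[c,1]$, and the Brezis-Lieb lemma gives
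\[
\mu=\int|\nabla u|^2+\lim_{j\to\infty}\int|\nabla(u_j-u)|^2\ge\mu\big(\theta^{2/q}+(1-\theta)^{2/q}\big).
\]
As $2/q<1$, this forces $\theta=1$, so $u$ is extremal.

Any extremal function is a weak solution of $-\Delta u=\kappa t^{-\sigma}|u|^{q-2}u$ with some $\kappa>0$. The exponent is subcritical, so interior $L^p$ and Schauder estimates \cite{GT} give $u\in C^2(\Hs)$. The function $|u|$ is also extremal, hence superharmonic, and the strong maximum principle gives $|u|>0$. \hfill$\Box$

\section{\textbf{Sharp constants and extremal functions for $\beta=1,2$}}

\subsection{The main identity}
For $u\in\D$ put $v=u/t$, as in \cite{WZ}. Then $v\in L^2(\Hs)$ by Lemma \ref{hardy}, and $t\nabla v=\nabla u-ve$. Thus $t^2|\nabla v|^2=|\nabla u|^2-\partial_t(u^2/t)$, and by density of $C_0^\infty(\Hs)$,
\[
E(v):=\int t^2|\nabla v|^2=\int|\nabla u|^2 .
\]
Also $t^{-\sigma}|u|^q=t^\beta|v|^q$. Denote the values of $q$ for $\beta=1$ and $\beta=2$ by
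\[
r=2+\frac2N,\qquad s=2+\frac4N,\qquad\text{so that}\quad s=2(r-1),
\]
and set
\[
I_1(v)=\int t|v|^r,\qquad I_2(v)=\int t^2|v|^s .
\]
Both values of $\beta$ satisfy the hypothesis of Proposition \ref{exist}. Both integrals are finite by \eqref{main2}, and $\mu$ is the infimum of $E(v)/I_\beta(v)^{2/q}$ over $tv\in\D\setminus\{0\}$.

Fix $\beta\in\{1,2\}$, let $a=2-\beta$, and define
\begin{equation}\label{V}
V=(|x|^2+2at+1)^{-N/2},\qquad\text{so that}\quad\nabla V=-NV^{r-1}(x+ae).
\end{equation}
We have $tV\in\D$. Indeed, $V$ and $t\nabla V$ are in $L^2$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and put $\eta_j=\chi(|x|/j)(1-\chi(jt))$. Then $|\nabla\eta_j|\le C/t$, so $\nabla(\eta_jtV)\to\nabla(tV)$ in $L^2$ by dominated convergence.

The next two results will be proved in Section 3.3. The first describes the Knothe-Rosenblatt map.

\begin{lemma}\label{knothe}
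Let $g=t^2V^s$, and let $f$ be positive and continuous on $\Hs$ with $\int f=\int g$. There is a measurable map $T=(T_1,\dots,T_N)$ from $\Hs$ to $\Hs$, defined a.e., such that:

\noindent (i) $T_k$ depends only on $x_1,\dots,x_k$. It is locally absolutely continuous on almost every line in the $x_k$ direction, and $\partial_kT_k>0$ a.e.

\noindent (ii) $g(T)\prod_{k=1}^N\partial_kT_k=f$ a.e.

\noindent (iii) $\int\varphi(T)f=\int\varphi g$ for every Borel function $\varphi\ge0$.

\noindent If $f=g$, then $T$ is the identity.
\end{lemma}

Suppose now that
\begin{equation}\label{hyp}
tv\in\D,\qquad 0<v\in C^2(\Hs),\qquad I_2(v)=I_2(V).
\end{equation}
The last normalization is used for both values of $\beta$. Let $T$ be the map associated with $f=t^2v^s$. Consider the $N+2$ positive functions
\[
\lambda_k=\partial_kT_k\quad(1\le k\le N),\qquad\lambda_{N+1}=\lambda_{N+2}=T_N/t .
\]
Write $M$ for their arithmetic mean and $G$ for their geometric mean. By (ii), $G^{N+2}=(v/V(T))^s$, that is,
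\begin{equation}\label{G}
G=\big(v/V(T)\big)^{2/N}.
\end{equation}
Finally, set
\[
W=tv^{r-1}(T+ae),\qquad R(v)=\int|t\nabla v+NW|^2+\frac{2N(N+2)}r\int t^2v^r(M-G).
\]
Since $M\ge G$, both terms of $R(v)$ are nonnegative.

\begin{proposition}\label{identity}
Under \eqref{hyp},
\begin{equation}\label{key}
E(v)=E(V)+\frac{4aN}r\big(I_1(v)-I_1(V)\big)+R(v).
\end{equation}
Moreover,
\begin{equation}\label{EV}
E(V)=2aN\,I_1(V)+N(N+2)(1-a^2)\,I_2(V).
\end{equation}
\end{proposition}

\subsection{End of the proof of Theorem \ref{thm2}}
Let $u$ be any extremal function. By Proposition \ref{exist} there is one, and after multiplication by a nonzero constant, $v=u/t$ satisfies \eqref{hyp}. We claim that
\begin{equation}\label{claim}
E(v)\ge E(V)\Big(\frac{I_\beta(v)}{I_\beta(V)}\Big)^{2/q}+R(v).
\end{equation}
For $\beta=2$ we have $a=0$, and this is \eqref{key}. For $\beta=1$ we have $a=1$ and $E(V)=2NI_1(V)$. With $\rho=I_1(v)/I_1(V)$, identity \eqref{key} becomes
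\[
E(v)=E(V)\Big(1+\frac2r(\rho-1)\Big)+R(v),
\]
and $1+\frac2r(\rho-1)\ge\rho^{2/r}$ by concavity. This proves \eqref{claim}.

Now $E(v)=\mu I_\beta(v)^{2/q}$, while $E(V)\ge\mu I_\beta(V)^{2/q}$. Hence \eqref{claim} shows that \emph{$tV$ is extremal and $R(v)=0$}.

\medskip
\noindent\emph{The extremal functions.} The vanishing of the first term of $R(v)$ means that
\[
T+ae=\tfrac12\nabla\big(v^{-2/N}\big)\quad\text{a.e.}
\]
So we may take $T$ of class $C^1$, with symmetric Jacobian matrix. By (i) this matrix is triangular. It is therefore diagonal, and each $T_k$ depends only on $x_k$.

The vanishing of the second term gives $\lambda_1=\dots=\lambda_{N+2}$. Since $\lambda_1$ depends only on $y_1$ and $\lambda_N$ only on $t$, the common value is a constant $\lambda>0$. In particular $T_N=\lambda t$. Thus $T=\lambda(y-y_0,t)$ for some $y_0\in\R^n$, and \eqref{G} yields
\[
v=\lambda^{N/2}V\big(\lambda(y-y_0),\lambda t\big).
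\]
With $A=1/\lambda$, this says that $u$ has the form \eqref{ex1} if $\beta=1$ and \eqref{ex2} if $\beta=2$. Conversely, all these functions are obtained from $tV$ by \eqref{sym} and multiplication by a constant, so they give equality.

\medskip
\noindent\emph{The constants.} We use $\int_{\R^n}(b^2+|y|^2)^{-\gamma}dy=\pi^{\frac n2}\frac{\Gamma(\gamma-\frac n2)}{\Gamma(\gamma)}b^{n-2\gamma}$ for $b>0$, $\gamma>\frac n2$. For $\beta=1$, \eqref{EV} gives $\mu=2(n+1)I_1(V)^{\frac1{n+2}}$, where
\[
I_1(V)=\frac{\pi^{\frac n2}\Gamma(\frac n2+2)}{\Gamma(n+2)}\int_0^\infty\frac{t\,dt}{(1+t)^{n+4}}=\frac{\pi^{\frac n2}\Gamma(\frac n2+2)}{\Gamma(n+4)} .
\]
For $\beta=2$, it gives $\mu=(n+1)(n+3)I_2(V)^{\frac2{n+3}}$, where
\[
I_2(V)=\frac{\pi^{\frac n2}\Gamma(\frac n2+3)}{\Gamma(n+3)}\int_0^\infty\frac{t^2\,dt}{(1+t^2)^{\frac n2+3}}=\frac{\pi^{\frac{n+1}2}\Gamma(\frac{n+3}2)}{4\Gamma(n+3)} .
\]
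The reciprocals $1/\mu$ are the constants in Theorem \ref{thm2}. \hfill$\Box$

\subsection{Proofs of the lemma and the identity}\mbox{}

\medskip
\noindent\textbf{Proof of Lemma \ref{knothe}.}
Let $f_k(x_1,\dots,x_k)$ be the integral of $f$ over the variables $x_{k+1},\dots,x_N$, and define $g_k$ likewise. Thus $f_N=f$, $g_N=g$ and $f_0=g_0$. The $f_k$ are positive and finite a.e. The $g_k$ are positive and continuous, because $g\le(1+|x|^2)^{-N-1}$. Let $J_k=\R$ for $k<N$ and $J_N=(0,\infty)$. Define $T_1,\dots,T_N$ in turn by
\[
\int_{\inf J_k}^{T_k}\frac{g_k(T_1,\dots,T_{k-1},\tau)}{g_{k-1}(T_1,\dots,T_{k-1})}\,d\tau=\int_{\inf J_k}^{x_k}\frac{f_k(x_1,\dots,x_{k-1},\tau)}{f_{k-1}(x_1,\dots,x_{k-1})}\,d\tau .
\]
For a.e.\ $(x_1,\dots,x_{k-1})$, the right side is an absolutely continuous increasing bijection from $J_k$ to $(0,1)$ in the variable $x_k$. The left side is a $C^1$ diffeomorphism from $J_k$ to $(0,1)$ in the variable $T_k$. Hence $x_k\mapsto T_k$ is a locally absolutely continuous increasing bijection of $J_k$, and
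\[
\frac{g_k(T_1,\dots,T_k)}{g_{k-1}(T_1,\dots,T_{k-1})}\,\partial_kT_k=\frac{f_k}{f_{k-1}}\quad\text{a.e.}
\]
This gives (i). The product over $k$ telescopes to (ii). To obtain (iii), insert (ii) in $\int\varphi(T)f$ and make the one-dimensional substitutions $z_N=T_N,\dots,z_1=T_1$, in this order. If $f=g$, the definition gives $T_k=x_k$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Proposition \ref{identity}.}
Put $K=\int t^2V^r$, which is finite. By (iii), together with \eqref{G} and $s-r=2/N$,
\begin{equation}\label{push1}
\int t^2v^rG=\int t^2v^s\,V(T)^{-2/N}=K .
\end{equation}
By (iii), together with \eqref{V} and $2(r-1)=s$,
\begin{equation}\label{push2}
N^2\int|W|^2=N^2\int t^2V^s|x+ae|^2=E(V).
\end{equation}

Consider the vector field $X=t^2v^r(T+ae)=tvW$. We have
\begin{align*}
\partial_kX_k&=r\,t\,\partial_kv\,W_k+t^2v^r\lambda_k\qquad(k<N),\\
\partial_NX_N&=r\,t\,\partial_Nv\,W_N+t^2v^r(\lambda_N+\lambda_{N+1}+\lambda_{N+2})+2a\,tv^r .
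\end{align*}
In each line the first term is integrable, since $t\nabla v$ and $W$ are in $L^2$, and the remaining terms are nonnegative. Furthermore $X/t=vW$ is integrable, since $v\in L^2$ by Hardy's inequality.

So on almost every line in the $x_k$ direction, $X_k$ is locally absolutely continuous and $X_k/t$ is integrable. It follows that $\liminf|X_k|=0$ at both ends of the line. For $k<N$ this holds because $t$ is constant on the line; for $k=N$ it holds because $dt/t$ has infinite mass near $0$ and near $\infty$. Integrate $\partial_kX_k$ between points that tend to the two ends and along which $X_k\to0$. Dominated convergence for the first term and monotone convergence for the others show that $\partial_kX_k$ has integral zero on the line. Integrating over the lines and summing over $k$, we obtain
\[
-r\int t\nabla v\cdot W=(N+2)\int t^2v^rM+2aI_1(v),
\]
with all terms finite.

Now expand the square in $R(v)$ and use this formula, \eqref{push1} and \eqref{push2}. The terms containing $M$ cancel, leaving
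\begin{equation}\label{last}
R(v)=E(v)+E(V)-\frac{2N}r\big((N+2)K+2aI_1(v)\big).
\end{equation}
For $v=V$ the map $T$ is the identity, so $M=G=1$, and $R(V)=0$ by \eqref{V}. Thus
\begin{equation}\label{lastV}
0=2E(V)-\frac{2N}r\big((N+2)K+2aI_1(V)\big).
\end{equation}
Subtracting \eqref{lastV} from \eqref{last} gives \eqref{key}.

Finally, $|x+ae|^2=V^{-2/N}-(1-a^2)$, so \eqref{push2} yields $N^2K=E(V)+N^2(1-a^2)I_2(V)$. Substituting this into \eqref{lastV}, with $r=2(N+1)/N$, gives \eqref{EV}. \hfill$\Box$

\end{document}
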